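\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\del}{\partial}
\newcommand{\re}{\operatorname{Re}}

\title{A Riccati Equation for Limits of Convex Projective Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reid proved that the domain shape metric of a convex projective surface with large cubic differential is close, away from the zeros, to an explicit Finsler metric with triangular unit balls. He deduced from this the growth rates of eigenvalues of the holonomy. We give a short proof of both results. Along a projective line the domain shape metric solves a Riccati equation, and the triangular metric solves the same equation up to a small error. Subtracting the two equations gives the upper and lower bounds at once, with an error that decays exponentially in the distance to the zeros. The proof needs no model affine sphere, no projective duality, and no analysis of the holonomy near the zeros.
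\end{abstract}

\section{Introduction}
A convex projective structure on a closed oriented surface $S$ of genus at least $2$ presents $S$ as the quotient of a properly convex domain $\Omega\subset\RR\PP^2$ by a representation $\rho:\pi_1(S)\to\operatorname{SL}_3\RR$. Labourie \cite{Lab} and Loftin \cite{Lof01} showed that these structures correspond to pairs $(J,\mu)$ consisting of a complex structure and a holomorphic cubic differential. To get from $\mu$ to $\rho$ one has to solve a nonlinear PDE. When $\mu$ is large, however, the eigenvalues of $\rho$ can be read off to leading order from the following metric, introduced by Reid \cite{Reid}.

\begin{definition}
For a cubic differential $\mu$ and a real tangent vector $v$, abbreviate $\mu(v,v,v)\in\CC$ to $\mu(v)$. The flat metric and the triangular Finsler metric of $\mu$ are
\[|v|_\mu:=|\mu(v)|^{1/3},\qquad F^\Delta_\mu(v):=\max\{2\re w\;:\;w^3=\mu(v)\}.\]
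\end{definition}

On each tangent plane $F^\Delta_\mu$ is a maximum of three linear forms, and $|v|_\mu\le F^\Delta_\mu(v)\le 2|v|_\mu$. For a Finsler metric $F$ and $\gamma\in\pi_1(S)$, let $F(\gamma)$ be the infimum of the $F$-lengths of loops in the free homotopy class of $\gamma$. We write $\lambda_1$ for the largest eigenvalue of a matrix.

\begin{theorem}[Reid]\label{ev}
Let $\mu_i$ be cubic differentials on $S$, holomorphic for complex structures $J_i$, and let $\rho_i$ be the corresponding representations. Suppose that $a_i>0$ tends to $0$, and that $a_i^3\mu_i$ converges uniformly to a cubic differential $\mu\not\equiv0$ which is holomorphic for a complex structure $J$. Then for every $\gamma\in\pi_1(S)$,
\[\lim_{i\to\infty}a_i\log\lambda_1(\rho_i(\gamma))=F^\Delta_\mu(\gamma).\]
\end{theorem}

The number $\log\lambda_1(\rho_i(\gamma))$ is itself a Finsler length, for the domain shape metric $F^{DS}_{\mu_i}$ of Danciger and Stecker. The main theorem of \cite{Reid} says that the metrics themselves converge.

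\begin{theorem}[Reid]\label{limit}
Under the hypotheses of Theorem \ref{ev}, the ratio $a_iF^{DS}_{\mu_i}/F^\Delta_\mu$ tends to $1$ uniformly on the nonzero tangent vectors over any compact set which contains no zero of $\mu$.
\end{theorem}

Behind Theorem \ref{limit} is an estimate which is uniform over all closed surfaces and all cubic differentials \cite[Theorem 3]{Reid}. We reprove all three statements, the last with an explicit rate (Theorem \ref{estimate} below).

Here is the idea. Travel along a projective line at unit speed for the flat metric, and let $p(t)$ and $q(t)$ be the speeds measured by $F^{DS}_\mu$ and $F^\Delta_\mu$. We will see that
\[p'=B+Ap-p^2,\qquad q'=B+Aq-q^2+E,\]
with the same coefficients $A$ and $B$. Far from the zeros, $B$ is close to $2$ and $E$ is small. In the derivative of $(p-q)/(p+q)$ the coefficient $A$ cancels, and what remains drives this bounded quantity towards $0$. Every tangent vector far from the zeros is the final velocity of a long segment of this kind, so the two metrics nearly agree on it.

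\subsection{Relation to other work}
The eigenvalue asymptotics go back to Loftin \cite{Lof07}. Loftin, Tamburelli and Wolf \cite{LTW} established them for all loops along rays $\mu_i=\mu/a_i^3$, by following the holonomy across the Stokes lines at each zero.

The closest earlier proof is Reid's, which builds on work of Nie \cite{Nie}. It compares the affine sphere with a \c{T}i\c{t}eica surface over a large disk, and so bounds $F^{DS}$ from one side by a truncated metric. The opposite bound comes from the dual affine sphere. Hausdorff distances between unit balls are then converted into ratios of norms, and the truncation radius is sent slowly to infinity. Sections \ref{triangular} and \ref{end} replace all of these steps with one scalar computation. We keep Reid's overall plan of estimating the Blaschke metric, then comparing Finsler metrics, then passing to lengths. In the last step, a logarithmic cutoff takes the place of his surgery on loops.

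Restricting an affine sphere to a projective line is an idea we take from Tholozan \cite{Tho} and Hildebrand \cite{Hil}, who derive Riccati inequalities in this way to compare the Hilbert and Blaschke metrics. See also Tamburelli \cite{Tam}, and the description by Mettler and Paternain \cite{MP} of the flow along projective lines in terms of the cubic differential. The observation which appears to be new is that $F^\Delta$ almost solves the Riccati equation of $F^{DS}$.

The decay of the Blaschke metric to the flat metric is known, with better exponents than we need \cite{DW,NiePoles}. We include a short proof using a barrier in the style of Keller \cite{Kel} and Osserman \cite{Oss}. Apart from textbook material, we quote only the existence of the affine sphere and, for Theorem \ref{ev}, the existence of an axis for each element of $\pi_1(S)$.

\subsection{Structure of the paper}
Section \ref{ds} defines $F^{DS}$ and derives its Riccati equation. Section \ref{ll} recalls the structure equations of the affine sphere. Theorem \ref{limit} is proved in Section \ref{close}, and Theorem \ref{ev} in Section \ref{lengths}. The letter $C$ stands for universal constants, which may change from line to line.

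\section{The domain shape metric}\label{ds}
The definition below and the length formula of Lemma \ref{length} are due to Danciger and Stecker; see \cite[Section 2]{Reid} and \cite[Section 5]{BF}.

Let $\cone\subset\RR^3$ be an open convex cone whose closure contains no line, and let $\Omega=\PP(\cone)$. A \emph{convex lift} is a smooth section $\xi:\Omega\to\cone$ whose image lies, for each of its tangent planes, on the side away from the origin. Call a linear functional \emph{positive} if it is positive on $\cone$. A nonzero vector $v\in T_x\Omega$ determines an oriented chord of $\Omega$. The \emph{rear endpoint} of $v$ is the end of this chord in the direction $-v$.

\begin{definition}
Let $\beta$ be a positive functional which vanishes at the rear endpoint of $v$. The domain shape metric of $\xi$ is given by
\[F^{DS}(v):=d\log(\beta\circ\xi)(v)=\frac{\beta(d\xi(v))}{\beta(\xi(x))}.\]
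\end{definition}

\begin{lemma}\label{max}
$F^{DS}(v)$ is the maximum of $d\log(\beta\circ\xi)(v)$ over all positive functionals $\beta$. In particular $F^{DS}$ is well defined and continuous. Moreover $F^{DS}\ge0$.
\end{lemma}
\begin{proof}
The rear endpoint is represented by a vector $e=s\,\xi(x)-d\xi(v)\in\del\cone$, for some $s\in\RR$. For positive $\beta$, the inequality $\beta(e)\ge0$ reads $d\log(\beta\circ\xi)(v)\le s$, and equality holds exactly when $\beta(e)=0$. Continuity follows because the positive functionals of norm one form a compact set. Finally, the functional which equals $1$ on the tangent plane at $\xi(x)$ is positive by convexity, and it kills $d\xi(v)$. Hence $s\ge0$.
\end{proof}

\begin{lemma}\label{riccati}
Let $c(t)$ be a regular parametrization of a projective segment in $\Omega$. The curve $X=\xi\circ c$ lies in the fixed plane spanned by $X$ and $X'$, so there are real functions $A$ and $B$ with
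\begin{equation}\label{AB}
X''=AX'+BX.
\end{equation}
The function $p=F^{DS}(c')$ satisfies $p'=B+Ap-p^2$.
\end{lemma}
\begin{proof}
All the vectors $c'(t)$ have the same rear endpoint, so one functional $\beta$ serves for every $t$. Thus $p=f'/f$, where $f=\beta(X)$ satisfies $f''=Af'+Bf$.
\end{proof}

When $B>0$, as it will be below, the nonnegative function $p$ cannot vanish, since $p'$ would be positive at a zero.

\begin{lemma}\label{length}
Let $S=\Omega/\rho(\pi_1S)$ be a closed surface of genus at least $2$, and let $\xi$ be equivariant for $\rho$. Then $F^{DS}(\gamma)=\log\lambda_1(\rho(\gamma))$ for all $\gamma\in\pi_1(S)$.
\end{lemma}
\begin{proof}
We may assume $\gamma\neq1$. By \cite[Theorem 3.2]{Gol}, $\rho(\gamma)$ has eigenvalues $\lambda_1>\lambda_2>\lambda_3>0$, and its attracting and repelling fixed points are the ends of a chord of $\Omega$, called the axis. Choose corresponding eigenvectors $e_1,e_2,e_3$ with $e_1\in\overline{\cone}$, and let $\beta$ be the first coordinate in this basis. For $u\in\cone$ we have $\beta(u)e_1=\lim\lambda_1^{-n}\rho(\gamma)^nu\in\overline{\cone}$. So $\beta$ is nonnegative on the open set $\cone$, and therefore positive.

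Since $\beta\circ\rho(\gamma)=\lambda_1\beta$, the integral of $d\log(\beta\circ\xi)$ along any path from a point $x$ to $\gamma x$ is $\log\lambda_1$. By Lemma \ref{max}, the length of the path is at least this number. Equality holds along the axis, because $\beta$ vanishes at the rear endpoint $[e_3]$.
\end{proof}

\section{The Labourie-Loftin correspondence}\label{ll}
Let $S$ be a closed Riemann surface with a holomorphic cubic differential $\mu$, assumed nonzero if the genus is $1$. Away from the zeros there are \emph{flat coordinates}, that is, holomorphic coordinates $z$ with $\mu=dz^3$. They are unique up to translation and multiplication by cube roots of unity.

The convex projective structure attached to $\mu$ comes from a hyperbolic affine sphere \cite{CY,Wang,Lof01,Lab}. Precisely, there are a representation $\rho:\pi_1(S)\to\operatorname{SL}_3\RR$ and a smooth equivariant map $\xi:\tilde S\to\RR^3$ with the following properties.
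\begin{itemize}
\item The projectivization of $\xi$ is a diffeomorphism from $\tilde S$ to a properly convex domain $\Omega$. After identifying $\tilde S$ with $\Omega$, the map $\xi$ is a convex lift.
\item There is a smooth real function $\phi$ on the complement of the zeros such that, in any flat coordinate,
\begin{equation}\label{structure}
\xi_{zz}=\phi_z\,\xi_z+e^{-\phi}\xi_{\bar z},\qquad \xi_{z\bar z}=e^\phi\xi.
\end{equation}
\end{itemize}
We define $F^{DS}_\mu$ to be the domain shape metric of this lift. The vectors $\xi_z,\xi_{\bar z},\xi$ form a basis of $\CC^3$, and the Blaschke metric is $2e^\phi|dz|^2$. Comparing the $\xi_z$ components of $(\xi_{zz})_{\bar z}$ and $(\xi_{z\bar z})_z$ gives $\phi_{z\bar z}+e^{-2\phi}=e^\phi$, which is Wang's equation:
\begin{equation}\label{wang}
\Delta\phi=4(e^\phi-e^{-2\phi}).
\end{equation}
Conventions for $\mu$ differ by constant factors in the literature. Equations \eqref{structure} describe the flat connection used in \cite[Section 3]{Reid}, and they force the constant $4$ in \eqref{wang}. (It is printed as $2$ there, which has no effect on the results.)

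\section{Comparing $F^{DS}$ and $F^\Delta$ far from zeros}\label{close}
Distances in this section are measured in the flat metric.

\begin{theorem}\label{estimate}
There are universal constants $C$ and $r_0$ with the following property. Let $\mu\not\equiv0$ be a holomorphic cubic differential on a closed Riemann surface, and let $x$ be at distance at least $r\ge r_0$ from every zero of $\mu$. Then every nonzero tangent vector $v$ at $x$ satisfies
\[\left|\log\frac{F^{DS}_\mu(v)}{F^\Delta_\mu(v)}\right|\le Ce^{-r/2}.\]
\end{theorem}

This gives \cite[Theorem 3]{Reid}, where the right side is an unspecified function of $r$ with values in $(0,\infty]$ which tends to $0$.

\subsection{Deducing Theorem \ref{limit} from Theorem \ref{estimate}}
\begin{proof}
Let $K$ be a compact set without zeros of $\mu$. Choose $\delta>0$ so that the closed $\delta$-neighborhood $N$ of $K$, for the flat metric of $\mu$, also has none. On nonzero vectors over $N$ we have $a_i^3\mu_i(v)/\mu(v)\to1$ uniformly. Taking cube roots, we find that
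\[a_i|v|_{\mu_i}/|v|_\mu\to1\qquad\text{and}\qquad a_iF^\Delta_{\mu_i}(v)/F^\Delta_\mu(v)\to1,\]
again uniformly over $N$. By the first limit, for large $i$ the zeros of $\mu_i$ lie outside $N$, and their distance from $K$ in the flat metric of $\mu_i$ is at least $\delta/(2a_i)$. This tends to infinity, so Theorem \ref{estimate} gives $F^{DS}_{\mu_i}/F^\Delta_{\mu_i}\to1$ uniformly over $K$. Now multiply by the second limit.
\end{proof}

\subsection{Estimating the Blaschke metric}
\begin{lemma}\label{blaschke}
At a point whose distance from every zero is at least $r\ge4$, we have $|\phi|+|\phi_z|\le Ce^{-r}$.
\end{lemma}
\begin{proof}
Pull $\phi$ back by the exponential map of the flat metric. We get a solution of \eqref{wang} on the disk $|z|<r$, with the given point at $0$. Write $z=x_1+ix_2$. Wherever $\phi\ne0$, equation \eqref{wang} gives
\[\Delta|\phi|\ge4(e^{|\phi|}-1)\ge4|\phi|+2|\phi|^2.\]
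The function $b(t)=3/\sinh^2t$ solves $b''=4b+2b^2$. So on the open square $|x_1|,|x_2|<r/2$, the function
\[\psi=b(\tfrac r2+x_1)+b(\tfrac r2-x_1)+b(\tfrac r2+x_2)+b(\tfrac r2-x_2)\]
satisfies $\Delta\psi\le4\psi+2\psi^2$, and it tends to infinity at the boundary. If $|\phi|-\psi$ were positive somewhere, it would have a positive interior maximum, at which these inequalities would give $\Delta(|\phi|-\psi)>0$. This is impossible, so $|\phi|\le\psi$. It follows that on the square $|x_1|,|x_2|\le1$, both $|\phi|$ and $|\Delta\phi|$ are at most $M:=Ce^{-r}$.

The gradient bound is now the standard one \cite[Section 3.4]{GT}. On the rectangle $[0,1]\times[-1,1]$, put
\[u=\tfrac12\big(\phi(x_1,x_2)-\phi(-x_1,x_2)\big),\qquad h=M(x_2^2+3x_1-2x_1^2).\]
Both functions $h\pm u$ are superharmonic and nonnegative on the boundary, so $|u|\le h$. Setting $x_2=0$ and letting $x_1\to0$ gives $|\phi_{x_1}(0)|\le3M$. The same argument bounds $\phi_{x_2}(0)$.
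\end{proof}

\subsection{$F^\Delta$ almost solves the Riccati equation}\label{triangular}
\begin{lemma}\label{almost}
Let $c$ be a projective segment which avoids the zeros, parametrized so that $|c'|_\mu=1$, and define $A$ and $B$ by \eqref{AB}. Then $B=2e^\phi$. The function $q=F^\Delta_\mu(c')$ is locally Lipschitz, takes values in $[1,2]$, and satisfies
\[q'=B+Aq-q^2+E,\qquad |E|\le2|e^\phi-1|+2|e^{-\phi}-1|+2|\phi_z|\]
almost everywhere.
\end{lemma}
\begin{proof}
In a flat coordinate let $w=dz(c')$, so that $|w|=1$ and $X'=w\xi_z+\bar w\xi_{\bar z}$. Differentiating with the help of \eqref{structure} gives
\[X''=2e^\phi X+2\re\big[(w'+\phi_zw^2+e^{-\phi}\bar w^2)\,\xi_z\big].\]
Comparison with \eqref{AB} shows that $B=2e^\phi$ and
\[w'=Aw-e^{-\phi}\bar w^2-\phi_zw^2.\]

Locally, $q$ is the largest of the three smooth functions $w+\bar w$ which come from the three choices of $dz$, so it is locally Lipschitz. At a time when $q$ is differentiable, choose $dz$ to realize the maximum. Then $q-(w+\bar w)$ has a minimum at that time, so $q=w+\bar w$ and $q'=w'+\bar w'$ there. Since $w^2+\bar w^2=q^2-2$, we obtain
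\[q'=Aq-e^{-\phi}(q^2-2)-2\re(\phi_zw^2).\]
This is the required equation, with $E=2(1-e^\phi)+(1-e^{-\phi})(q^2-2)-2\re(\phi_zw^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{estimate}}\label{end}
\begin{proof}
Scale $v$ so that $|v|_\mu=1$, and lift it to $\Omega$. The closed flat ball of radius $r/2$ about $x$ is compact, so the projective ray from $x$ in the direction $-v$ eventually leaves it. Hence there is a projective segment $c:[-r/2,0]\to\Omega$ of unit flat speed with $c'(0)=v$. All of its points are at distance at least $r/2$ from the zeros. If $r_0$ is large enough, Lemmas \ref{blaschke} and \ref{almost} give $B\ge1$ and $|E|\le Ce^{-r/2}$ along $c$.

Let $p=F^{DS}_\mu(c')\ge0$ and $q=F^\Delta_\mu(c')\in[1,2]$, and consider the Lipschitz function
\[y=\frac{p-q}{p+q}\in[-1,1].\]
By Lemmas \ref{riccati} and \ref{almost}, almost everywhere we have
\[y'=\frac{2(p'q-pq')}{(p+q)^2}=-\frac{2(B+pq)}{p+q}\,y-\frac{2p}{(p+q)^2}\,E.\]
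The first fraction on the right is at least $1$, because $2B\ge q$ and $2pq\ge p$. The second is at most $1$, because $q\ge1$. Therefore $|y|'\le-|y|+|E|$ almost everywhere, and integrating from $-r/2$ to $0$ gives
\[|y(0)|\le e^{-r/2}+\sup|E|\le Ce^{-r/2}.\]
Increase $r_0$ so that the right side is at most $1/2$. The theorem follows, since $\log(p/q)=2\operatorname{artanh}y$.
\end{proof}

\section{Convergence of lengths}\label{lengths}
Theorem \ref{limit} gives no information near the zeros, so we must rule out shortcuts there. We do this by collapsing a neighborhood of each zero to a point.

\begin{lemma}\label{collapse}
Let $\mu\not\equiv0$ be a holomorphic cubic differential on a closed Riemann surface $S$, and let $\epsilon>0$. There is a smooth map $\Psi:S\to S$, homotopic to the identity and constant near each zero, such that
\[F^\Delta_\mu(d\Psi(v))\le(1+2\epsilon)F^\Delta_\mu(v)\qquad\text{for all }v\in TS.\]
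\end{lemma}
\begin{proof}
Choose disjoint coordinate disks $|\zeta|<R$ about the zeros, in which $\mu$ has the normal form $\zeta^nd\zeta^3$. Choose a smooth function $m:[0,R]\to[0,1]$ which is $0$ near $0$, is $1$ near $R$, and satisfies $|tm'(t)|\le\epsilon$. Such a function exists because $\int_0^Rdt/t$ diverges. Let $\Psi(\zeta)=m(|\zeta|)\zeta$ on each disk, and let $\Psi$ be the identity elsewhere. Linear interpolation in the disks is a homotopy to the identity.

Identify tangent vectors in a disk with complex numbers, and write $F_\zeta$ for $F^\Delta_\mu$ at the point $\zeta$. Then
\[F_{m\zeta}=m^{n/3}F_\zeta\le F_\zeta,\qquad |\zeta|^{n/3}|v|\le F_\zeta(v)\le2|\zeta|^{n/3}|v|.\]
We have $d\Psi(v)=mv+\eta$ with $|\eta|\le|\zeta\, m'(|\zeta|)|\,|v|\le\epsilon|v|$. Hence
\[F_{m\zeta}(d\Psi(v))\le F_\zeta(mv)+F_\zeta(\eta)\le(1+2\epsilon)F_\zeta(v).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ev}]
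Write $F_i=a_iF^{DS}_{\mu_i}$ and $F=F^\Delta_\mu$. By Lemma \ref{length}, we must show that $F_i(\gamma)\to F(\gamma)$. Fix $\epsilon>0$.

Choose a loop in the class of $\gamma$ whose $F$-length is less than $F(\gamma)+\epsilon$. After a $C^1$-small perturbation, it avoids the finitely many zeros of $\mu$. By Theorem \ref{limit} its $F_i$-length converges to its $F$-length, so $\limsup F_i(\gamma)\le F(\gamma)+\epsilon$.

For the other direction, take $\Psi$ from Lemma \ref{collapse}, and let $U$ be an open neighborhood of the zeros on which $d\Psi=0$. For large $i$, Theorem \ref{limit} gives $F\le(1+\epsilon)F_i$ over $S\setminus U$. Consequently
\[F(d\Psi(v))\le(1+2\epsilon)(1+\epsilon)F_i(v)\]
over all of $S$, since over $U$ the left side is zero. As $\Psi$ preserves free homotopy classes, we get $F(\gamma)\le(1+2\epsilon)(1+\epsilon)F_i(\gamma)$ for large $i$. Letting $\epsilon\to0$ finishes the proof.
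\end{proof}

\end{document}
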